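\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}

\title[Parameter scaling for strongly asymmetric maps]{Parameter scaling and monotonicity of periods for strongly asymmetric unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotics of the period-doubling parameters in the strongly asymmetric family of Kozlovski and van Strien. They converge super-exponentially, as predicted in \cite{KvS20}, but the law conjectured there is false: it misses a geometric factor, which we compute. The proof rests on a positive transversality inequality that survives period doubling. The same inequality shows that the set of periods increases with the parameter in every concave unimodal family with negative Schwarzian derivative.
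\end{abstract}

\maketitle

\section{Introduction}
Two basic facts describe how the real quadratic family passes from order to chaos. Its bifurcations occur monotonically \cite{MT88,Tsu00}, and its period-doubling parameters converge geometrically at the universal rate found by Feigenbaum and by Coullet and Tresser \cite{Lyu99}. The classical proofs of both facts use the holomorphic extension of the map. Without such an extension much less is known. Partial monotonicity results for power-law maps of large order are in \cite{LSvS20}, and the symmetric family $a-|x|^r$ is the subject of the recent preprint \cite{BR26}.

Kozlovski and van Strien \cite{KvS20} began the study of \emph{strongly asymmetric} maps, whose turning point has different orders on its two sides. Their model is the family of maps of $[-1,1]$
\begin{equation}\label{eq:family}
f_t(x)=\begin{cases} t(1+x)-1,& x\le 0,\\ t(1-x^\beta)-1,& x\ge 0,\end{cases}
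\qquad 1\le t\le 2,
\end{equation}
where $\beta>1$. They proved that some $f_{t_*}$ is infinitely renormalizable of period-doubling type, and that its renormalization intervals $[a_n,b_n]$ shrink super-exponentially:
\begin{equation}\label{eq:Theta}
b_{2k}-a_{2k}\sim\beta^{2/(\beta-1)}\exp(-2^k\Theta)\qquad\text{for some }\Theta>0 .
\end{equation}
Here $\sim$ means that the ratio tends to $1$. They left two problems about the parameter line. First, if $t_n$ denotes the parameter of the cascade at which $0$ has period $2^n$, then \cite[Conjecture 1]{KvS20} asserts that
\begin{equation}\label{eq:conj}
|t_{n+2}-t_*|\sim\kappa\,|t_n-t_*|^2
\end{equation}
for a constant $\kappa$ depending on $\beta$ and $\Theta$. Second, their experiments suggest that the bifurcations of \eqref{eq:family} are monotone. Our main result settles the first problem.

\begin{theorem}\label{thm:scaling}
Let $\beta>1$ and let $f_t$ be the family \eqref{eq:family}.
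\begin{enumerate}
\item There is exactly one parameter $t_*$ at which the periods are precisely the powers of $2$. For $t<t_*$ there are finitely many periods, and for $t>t_*$ the entropy is positive. In $(1,t_*]$ the turning point is periodic exactly at a sequence of parameters $t_1<t_3<t_5<\cdots$, and its period at $t_n$ is $2^n$.
\item There is a constant $K>0$ such that, with $\Theta$ as in \eqref{eq:Theta},
\[
t_*-t_{2k-1}\sim K\Big(\frac{\beta}{\beta-1}\Big)^{k}\exp(-2^k\beta\Theta).
\]
\end{enumerate}
In particular, as $n\to\infty$ through odd values,
\[
\frac{t_*-t_{n+2}}{(t_*-t_n)^2}\sim\frac1K\Big(1-\frac1\beta\Big)^{\frac{n-1}{2}},
\qquad
\frac{(t_*-t_{n+4})(t_*-t_n)^2}{(t_*-t_{n+2})^3}\longrightarrow 1-\frac1\beta ,
\]
so \eqref{eq:conj} fails for every $\beta>1$ and every $\kappa$.
\end{theorem}

We answer the second problem at the level of periods, for a much larger class. A \emph{concave family} is a family $f_t=t\phi-1$, $1\le t\le 1+b$, of maps of $[-1,b]$, $b>0$, where
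\begin{itemize}
\item $\phi:[-1,b]\to[0,1]$ is continuous, $\phi(-1)=\phi(b)=0$ and $\phi(0)=1$;
\item on $[-1,0)$ it is $C^3$ with $\phi'>0$, $\phi''\le0$ and $S\phi\le0$;
\item on $(0,b]$ it is $C^3$ with $\phi'<0$, $\phi''\le 0$ and $S\phi<0$.
\end{itemize}
Here $S$ is the Schwarzian derivative. Nothing further is assumed at the turning point. The class contains \eqref{eq:family}, and also its variants with any order $\alpha\ge1$ on the left. Let $\Per(f)$ denote the set of least periods of $f$.

\begin{theorem}\label{thm:periods}
In a concave family, $\Per(f_t)\subseteq\Per(f_{t'})$ whenever $t\le t'$. Hence the parameters with zero entropy form an interval.
\end{theorem}

The last assertion follows because an interval map has zero entropy if and only if all its periods are powers of $2$; see \cite{ALM00}, also for Sharkovskii's theorem. Theorem \ref{thm:periods} is weaker than monotonicity of entropy. We do not prove that every individual periodic orbit persists, and that part of the second problem remains open. Neither concavity nor negative Schwarzian derivative alone makes the entropy monotone \cite{Zdu84,NY88,Bru95}. For odd periods, Theorem \ref{thm:periods} is close to early results of Jonker \cite{Jon82} and Matsumoto \cite{Mat83}. A general monotonicity theorem under Schwarzian-type hypotheses is claimed in the preprint \cite{Tay08}, which we do not use.

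Our starting point is the argument by which Gao \cite{Gao20} excluded bone-loops for real quadratic rational maps. Positive transversality, in the sense of \cite{Tsu00,LSvS20}, forces all crossings of a critical relation along a curve of maps to have the same direction, so a crossing cannot be undone. There the sign comes from lifting holomorphic motions, which is not available here. We get it instead from a cone of increasing vector fields, which period doubling preserves together with concavity. A cone of this kind was used at the renormalization fixed point by Eckmann and Epstein \cite{EE90}. We then measure the size of the transversality as well as its sign. In the family \eqref{eq:family} it decays by the factor $1-1/\beta$ every two doublings, and this is the factor missing from \eqref{eq:conj}.

The scaling laws in phase space are due to \cite{KvS20}, as is the idea of continuing the linear branch through the turning point. We need these laws uniformly in the parameter, so we derive them again for \eqref{eq:family}.

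\section{Positive transversality for concave families}
In this section we follow a concave family through its period doublings and show that each step is crossed in one direction only. A prime denotes the derivative in the phase variable, and a dot the derivative in $t$.

\subsection{Maps with non-positive Schwarzian derivative}
Let $h$ be $C^3$ on an interval, with $h'\neq0$ and $Sh\le0$. Then $|h'|^{-1/2}$ is convex, and strictly convex if $Sh<0$. We use three consequences.
\begin{itemize}
\item[(S1)] If $Sh<0$ and $|h'|\ge1$ at two points, then $|h'|>1$ between them.
\item[(S2)] If $h'>0$ and $h''(x)\le0$, then $h''\le0$ to the right of $x$.
\item[(S3)] If $h$ is continuous, decreasing and concave on $[z,u]$, and is as above on $(z,u]$, then
\[
\frac{|h''(u)|}{h'(u)^2}\le\frac{2}{h(z)-h(u)} .
\]
\end{itemize}
For (S3), assume $N=h''(u)/h'(u)>0$. The function $|h'|^{-1/2}$ lies above its tangent at $u$, so $|h'(w)|\le|h'(u)|\,(1+N(u-w)/2)^{-2}$ for $z<w<u$. Integration gives $h(z)-h(u)\le 2|h'(u)|/N$.

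\subsection{Period doubling near the critical value}
Fix a concave family. The substitution $x=tu-1$ conjugates $f_t$ on its range to the map $G_t(u)=\phi(tu-1)$ of $[0,1]$, whose critical value is $1$ for all $t$. Put
\[
\psi_n(u)=f_t^{2^n-1}(tu-1),\qquad F_n=G_t^{2^n}=\phi\circ\psi_n .
\]
Then $\psi_{n+1}=\psi_n\circ F_n$ and $\psi_n(1)=f_t^{2^n}(0)$.

We define sets of parameters $U_0\supseteq T_0\supseteq U_1\supseteq T_1\supseteq\cdots$ and, for $t\in U_n$, points $p_n<z_n<1$. Start with
\[
U_0=(1,1+b],\qquad p_0=0,\qquad z_0=1/t .
\]
We shall see that for $t\in U_n$ the map $F_n$ fixes $p_n$, increases on $[p_n,z_n]$ up to the value $1$, and decreases on $[z_n,1]$. Call these two branches $L_n$ and $R_n$. Let $p_{n+1}\in(z_n,1)$ be the fixed point of $R_n$, and put $\lambda_n=|R_n'(p_{n+1})|$. Define
\[
T_n=\{t\in U_n:F_n(1)\ge p_n\},\qquad U_{n+1}=\{t\in T_n:F_n(1)<z_n\},
\]
and for $t\in U_{n+1}$ let $z_{n+1}=R_n^{-1}(z_n)\in(p_{n+1},1)$. Note that $T_0=U_0$, and that $F_n$ maps $[p_n,1]$ into itself when $t\in T_n$.

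The dependence on $t$ is recorded by the vector field
\[
V_n=\frac{\partial_t\psi_n}{\psi_n'}\qquad\text{on }[p_n,1].
\]
Away from $z_n$ we have $\partial_tF_n=V_nF_n'$. The number
\[
V_n(1)=\frac1t\cdot\frac{\partial_t f_t^{2^n}(0)}{(f_t^{2^n-1})'(f_t(0))}
\]
is, up to the factor $1/t$, the quantity whose positivity is called \emph{positive transversality} in \cite{LSvS20}.

\begin{proposition}\label{pro:cone}
Let $t\in U_n$.
\begin{enumerate}
\item On $[p_n,1]$ the map $\psi_n$ is a $C^3$ diffeomorphism with $S\psi_n\le0$, increasing for even $n$ and decreasing for odd $n$. Moreover $\psi_n(z_n)=0$ and $F_n(p_n)=p_n$.
\item The branches $L_n$ and $R_n$ are concave, $SL_n\le0$ and $SR_n<0$.
\item $V_n(p_n)\ge0$, and $V_n'\ge2^n/t$ on $[p_n,1]$.
\item If $t\in U_{n+1}$, then $\lambda_n>1$, and $R_n^2(u)<u$ for $u\in[z_n,p_{n+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=0$ we have $\psi_0=tu-1$ and $V_0=u/t$, so (1)--(3) hold. Assume them for $n$, and let $t\in U_{n+1}$. Write $R=R_n$, $p=p_{n+1}$, and $H=R\circ R$ on $[z_n,z_{n+1}]$.

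The map $H$ is increasing, $SH<0$, and
\[
H(z_n)=F_n(1)<z_n,\qquad H(p)=p,\qquad H(z_{n+1})=1>z_{n+1}.
\]
Thus $H'>1$ somewhere on each side of $p$, and (S1) gives $\lambda_n^2=H'(p)>1$. Suppose that $H(q)\ge q$ for some $q\in(z_n,p)$. Then $H'>1$ somewhere in $(z_n,q)$, hence on $[q,p]$ by (S1), and this forces $H(q)<q$. So (4) holds.

The branch $R$ maps $[p,1]$ diffeomorphically onto $[F_n(1),p]\subseteq[p_n,1]$, and $\psi_{n+1}=\psi_n\circ R$. This gives (1) for $n+1$. On $[p,1]$, the map $\psi_{n+1}$ is a composition of branches of $f_t$ evaluated away from $0$, so it is also $C^3$ jointly in $(t,u)$. The new branches are
\[
L_{n+1}=R\circ R\ \text{ on }[p,z_{n+1}],\qquad R_{n+1}=L_n\circ R\ \text{ on }[z_{n+1},1].
\]
Both have negative Schwarzian derivative. The second is concave, since $R$ is concave and $L_n$ is concave and increasing. For the first,
\[
H''(p)=R''(p)\,\lambda_n(\lambda_n-1)\le0,
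\]
so it is concave by (S2). This gives (2).

By the chain rule, on $[p,1]$,
\begin{align}
V_{n+1}&=V_n-\frac{V_n\circ R_n}{|R_n'|},\label{eq:V}\\
V_{n+1}'&=V_n'+V_n'\circ R_n+(V_n\circ R_n)\,\frac{|R_n''|}{(R_n')^2}.\label{eq:dV}
\end{align}
Since $V_n\ge0$, we obtain $V_{n+1}(p)=V_n(p)(1-1/\lambda_n)\ge0$ and $V_{n+1}'\ge2^{n+1}/t$.
\end{proof}

Put $\ell_n=1-p_n$. By \eqref{eq:V} we have $V_{n+1}(1)\le V_n(1)$. Together with (3), this shows that on $U_n$
\begin{equation}\label{eq:size}
0<\frac{2^n\ell_n}{t}\le V_n(1)\le\frac1t,\qquad\text{and so}\qquad \ell_n\le2^{-n}.
\end{equation}

\subsection{Monotonicity along the cascade}

\begin{proposition}\label{pro:monotone}
On $U_n$, each of the functions
\[
\log\frac{1-F_n(1)}{1-z_n},\qquad \log\frac{1-F_n(1)}{1-p_n},\qquad\log\lambda_n
\]
has $t$-derivative at least $2^n/t$. Consequently all $U_n$ and $T_n$ are intervals, possibly empty. The set $T_n$ is a relatively closed initial segment of $U_n$, and $U_{n+1}$ is a relatively open final segment of $T_n$.
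\end{proposition}

\begin{proof}
Since $R_n$ is concave and $R_n(z_n)=1$,
\[
\frac{d}{dt}\log(1-F_n(1))=\frac{V_n(1)\,|R_n'(1)|}{1-F_n(1)}\ge\frac{V_n(1)}{1-z_n}.
\]
From $\psi_n(z_n)=0$ we get $\dot z_n=-V_n(z_n)$. Since $L_n$ is concave, the multiplier $\mu=L_n'(p_n)$ is at least $(1-p_n)/(z_n-p_n)>1$. Therefore
\[
-\dot p_n=V_n(p_n)\frac{\mu}{\mu-1}\le V_n(p_n)\frac{1-p_n}{1-z_n}.
\]
The derivatives of the first two functions are thus at least
\[
\frac{V_n(1)-V_n(z_n)}{1-z_n}\qquad\text{and}\qquad\frac{V_n(1)-V_n(p_n)}{1-z_n},
\]
and both numbers are at least $2^n/t$. Finally, $\partial_tR_n'=V_n'R_n'+V_nR_n''$ and $\dot p_{n+1}=-V_n(p_{n+1})\lambda_n/(1+\lambda_n)$. Hence, evaluating at $p_{n+1}$,
\[
\frac{d}{dt}\log\lambda_n=V_n'+\frac{R_n''}{R_n'}\cdot\frac{V_n}{1+\lambda_n}\ge\frac{2^n}{t}.
\]
The remaining assertions follow by induction on $n$.
\end{proof}

\subsection{The strongly asymmetric family}\label{sec:asym}
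In this subsection $f_t$ is the family \eqref{eq:family}. By Proposition \ref{pro:cone}(1),
\[
\begin{array}{lll}
L_n=1+\psi_n,\quad& R_n=1-\psi_n^\beta\quad&\text{for even }n,\\[2pt]
L_n=1-\psi_n^\beta,& R_n=1+\psi_n&\text{for odd }n.
\end{array}
\]
For $t\in U_n$ put
\[
\gamma_n=|\psi_n(1)|=|f_t^{2^n}(0)|\in(0,1],\qquad \Lambda_n=|\psi_n'(1)| .
\]
Thus $1-F_n(1)$ equals $\gamma_n^\beta$ for even $n$, and $\gamma_n$ for odd $n$.

\begin{lemma}\label{lem:steep}
Let $n$ be even and $t\in U_{n+1}$. Then $1-z_n<\gamma_n^\beta\le\ell_n$, and
\begin{align}
|\psi_{n+1}'|&>\gamma_n^{1-\beta}\ge1&&\text{on }[z_{n+1},1],\label{eq:steep}\\
\frac{|\psi_{n+1}''|}{(\psi_{n+1}')^2}&\le\frac{2}{\gamma_n-\psi_{n+1}}&&\text{on }(z_n,1].\label{eq:koebe}
\end{align}
\end{lemma}

\begin{proof}
The first claim restates $p_n\le F_n(1)<z_n$. As $L_n=1+\psi_n$ is concave, (S2) shows that $\psi_n$ is concave on all of $[p_n,1]$. Hence $\psi_{n+1}=\psi_n\circ R_n$ is decreasing and concave on $[z_n,1]$, with non-positive Schwarzian derivative. It takes the value $\gamma_n$ at $z_n$ and $0$ at $z_{n+1}$. Since $z_{n+1}-z_n<\gamma_n^\beta$, concavity gives \eqref{eq:steep}. Inequality \eqref{eq:koebe} is (S3).
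\end{proof}

\begin{lemma}\label{lem:windows}
For every $n$ we have $T_n=(t_n,w_n]\neq\emptyset$, where $f_{t_n}^{2^n}(0)=0$, and $F_n(1)=p_n$ at $t=w_n$. Moreover, $t_{n+1}>t_n$ for even $n$, and $t_{n+1}=t_n$ for odd $n$.
\end{lemma}

\begin{proof}
We have $T_0=(1,2]$, which has the stated properties. Assume them for $T_n$. Then $w_n\in U_{n+1}$, so $U_{n+1}=(t_{n+1},w_n]$ for some $t_{n+1}\ge t_n$. At $w_n$ we have $F_{n+1}(1)=p_n<p_{n+1}$, so $w_n\notin T_{n+1}$. By Proposition \ref{pro:monotone}, it remains to locate $t_{n+1}$, to check that $f_{t_{n+1}}^{2^{n+1}}(0)=0$, and to show that $T_{n+1}\ne\emptyset$. Note that $\gamma_n\to0$ as $t\downarrow t_n$, and that $|\psi_n'|\le C_n:=(2\beta)^{2^n}$.

Let $n$ be even. On $U_{n+1}$ we have $\gamma_n^\beta>1-z_n\ge\gamma_n/C_n$, so $\gamma_n$ stays away from $0$ there. Hence $t_{n+1}>t_n$, and $F_n(1)=z_n$ at $t_{n+1}$. At this parameter $\psi_{n+1}(1)=0$ and $F_{n+1}(1)=1>p_{n+1}$. By continuity, $T_{n+1}\neq\emptyset$.

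Let $n$ be odd. By \eqref{eq:steep}, $|R_n'|>1$ on $(z_n,1]$, so $F_n(1)<z_n$ on all of $T_n$. Hence $t_{n+1}=t_n$, and $f_{t_{n+1}}^{2^{n+1}}(0)=0$. Moreover,
\[
1-F_{n+1}(1)=\psi_n(F_n(1))^\beta\le(C_n\gamma_n)^\beta,\qquad \gamma_n=1-R_n(1)\le(1+C_n)\,\ell_{n+1}.
\]
Since $\beta>1$, we get $1-F_{n+1}(1)<\ell_{n+1}$ for $t$ near $t_n$. So $T_{n+1}\ne\emptyset$.
\end{proof}

In particular, the closure of $T_{n+2}$ lies in $T_n$.

From now on, $\eps_n$ stands for any function of $t$ whose supremum norm, on the set of parameters in question, is $O(A^{-n})$ for every $A>1$. The letter $C$ stands for a constant that depends only on $\beta$. Both may change from line to line. The following estimates are proved in the Appendix.

\begin{proposition}\label{pro:estimates}
Let $n$ be even and large.
\begin{enumerate}
\item On $T_n$ we have $\gamma_{n-2}=\eps_n$ and
\[
\gamma_n^\beta\le\ell_n\le\gamma_{n-2}^{2\beta-1},\qquad
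\Lambda_n=\Lambda_{n-1}^2(1+\eps_n),\qquad
\frac{|\psi_n''(1)|}{\Lambda_n^2}\le\frac{8}{\gamma_{n-2}} .
\]
\item On $U_{n+1}$ we have $\ell_n=(1-z_n)(1+\eps_n)$ and
\[
\Lambda_n\gamma_n^{\beta-1}=1+\eps_n,\qquad
|R_n'(1)|=\beta(1+\eps_n),\qquad
\Lambda_{n+1}=\beta\Lambda_n(1+\eps_n).
\]
\item On $T_n$ we have $\max_{[p_n,1]}V_n'\le C\,2^n\gamma_{n-2}^{-\beta}$.
\end{enumerate}
\end{proposition}

\section{Monotonicity of the set of periods}\label{sec:periods}
We return to an arbitrary concave family. For $t\in T_n$, let $P_n(t)$ be the set of periods of $F_n$ on $[p_n,1]$. Thus $P_0(t)=\Per(f_t)$. By concavity, $L_n(u)>u$ on $(p_n,z_n]$. Therefore the least point of a periodic orbit other than $\{p_n\}$ is the image under $R_n$ of its greatest point.

We first study odd periods. Let $t\in U_{n+1}$, and abbreviate $F_n,L_n,R_n,V_n,z_n$ to $F,L,R,V,z$. The map $R^{-1}$ sends $[z,1]$ into itself and exchanges the two sides of $p=p_{n+1}$. For odd $m\ge3$ define
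\[
D_m(y)=R^{-(m-2)}(y)-L(R(y)),\qquad y\in[z_{n+1},1].
\]
Note that $D_m(z_{n+1})<0$.

\begin{lemma}\label{lem:odd}
For odd $m\geq3$, we have $m\in P_n(t)$ if and only if $\max D_m\ge0$.
\end{lemma}

\begin{proof}
If $\max D_m\ge0$, then $D_m$ has a zero $y>z_{n+1}$. It is fixed by $F^m$, and exactly one of $y,\dots,F^{m-1}(y)$ lies to the left of $z$. So its period is $m$.

Conversely, let $O$ be an orbit of period $m$, and let $y=\max O$. As $R$ is decreasing, $O$ is not contained in $[z,1]$. Hence $R(y)=\min O<z$, that is, $y>z_{n+1}$. Points to the right of $p$ are sent to the left of $p$, and $m$ is odd. So there is a point $w\in O$ such that $w$ and its predecessor in $O$ both lie to the left of $p$. That predecessor lies to the left of $z$, whence $w\ge L(R(y))$.

Suppose that $D_m(y)<0$. Then $R^{-(m-2)}(y)<w<p$. Thus, for $0\le i\le m-2$, the point $F^i(w)$ lies strictly between $p$ and $R^{-(m-2-i)}(y)$. These $m-1$ distinct points of $O$ lie to the right of $z$, so none of them is $R(y)$. None is $y$ either: the last one is smaller than $y$, and the others have their images to the right of $z$. So $O$ has at least $m+1$ points, a contradiction.
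\end{proof}

\begin{lemma}\label{lem:persist}
For odd $m\ge3$, the set $\{t\in U_{n+1}:m\in P_n(t)\}$ is a final segment of $U_{n+1}$.
\end{lemma}

\begin{proof}
The function $t\mapsto\max D_m$ is continuous. By Lemma \ref{lem:odd}, it suffices to show that $\partial_tD_m(y)>0$ whenever $D_m(y)=\max D_m=0$.

Let $y_1=y,y_2,\dots,y_m$ be the orbit of such a point $y$. Either $y_1=1$ and $y_m=z$, or $D_m'(y)=0$, which means that the orbit has multiplier $1$. Put $a_1=1$ and $a_{i+1}=a_i/F'(y_i)$ for $i<m$. Then $a_2<0$ and $a_3<0$, and the later signs alternate. From $\partial_tF=VF'$ we obtain
\[
\partial_tD_m(y)=\frac{1}{|a_3|}\sum_{i=1}^m a_iV(y_i).
\]
This holds also for $y=1$, because $\dot z=-V(z)$.

The map $R_{n+1}=L\circ R$ is concave, and $y_3<p<z_{n+1}$. Hence
\[
\frac{1}{|a_3|}=|R_{n+1}'(y_1)|\ge\frac{1-y_3}{y_1-z_{n+1}}>1 .
\]
For $4\le 2i<m$ we have $y_{2i+1}<p<y_{2i}$, so $|R'(y_{2i})|\ge\lambda_n>1$ and $a_{2i}>|a_{2i+1}|$. Pair the index $1$ with $3$, and each such $2i$ with $2i+1$. For every non-negative, non-decreasing function $g$ on $[z,1]$, this gives
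\begin{equation}\label{eq:pair}
\sum_{i\ne2}a_i\,g(y_i)\ge(1-|a_3|)\,g(y_1).
\end{equation}

Now let
\[
e(u)=u-z+\frac{1-F(u)}{F'(u)}\quad(u\neq z),\qquad e(z)=0 .
\]
By concavity, $e\le0$ to the left of $z$ and $e\ge0$ to the right of $z$. Also $e'=-(1-F)F''/(F')^2\ge0$. For $i<m$,
\[
a_ie(y_i)=a_i(y_i-z)+a_{i+1}(1-y_{i+1}),
\]
and in both of our cases $a_me(y_m)=a_m(y_m-z)+a_1(1-y_1)$. Summing, and using \eqref{eq:pair} together with $a_2e(y_2)\ge0$, we get
\[
(1-z)\sum_{i=1}^ma_i=\sum_{i=1}^ma_ie(y_i)\ge0 .
\]
Finally, $V$ is non-negative and strictly increasing. Applying \eqref{eq:pair} to $g=V-V(y_2)$ gives
\[
\sum_{i=1}^ma_iV(y_i)\ge V(y_2)\sum_{i=1}^ma_i+(1-|a_3|)\big(V(y_1)-V(y_2)\big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
By Proposition \ref{pro:monotone}, $T_n$ consists of the following three consecutive intervals, from left to right. Some of them may be empty.

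\emph{Type I: $t\in T_n\setminus U_{n+1}$.} All periodic points other than $p_n$ lie in $[z_n,1]$, which $R_n$ maps into itself. So the only possible periods are $1$ and $2$. If $\lambda_n>1$, then $R_n^2$ has a fixed point in $(p_{n+1},1]$, and period $2$ occurs. If period $2$ occurs, then $(R_n^2)'=1$ somewhere on each side of $p_{n+1}$, and $\lambda_n>1$ by (S1). Thus $P_n(t)=\{1\}$ if $\lambda_n\le1$, and $P_n(t)=\{1,2\}$ otherwise.

\emph{Type II: $t\in T_{n+1}$.} All periodic points other than $p_n$ lie in $[F_n(1),1]$. The map $F_n$ sends each of $[F_n(1),p_{n+1}]$ and $[p_{n+1},1]$ into the other. Since $F_{n+1}$ has the fixed point $p_{n+2}\ne p_{n+1}$, we get
\[
P_n(t)=\{1\}\cup2P_{n+1}(t).
\]

\emph{Type III: $t\in U_{n+1}\setminus T_{n+1}$.} By Proposition \ref{pro:cone}(4), $R_n^{-(m-2)}(1)\to p_{n+1}$ as $m\to\infty$ through odd values, while $L_n(R_n(1))<p_{n+1}$. So $D_m(1)>0$ for large odd $m$, and $P_n(t)$ contains an odd number $m\ge3$. By Sharkovskii's theorem it contains all even numbers.

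Since $\Per(f_1)=\{1\}$, we may assume $1<t<t'$. If both parameters lie in every $T_n$, then both sets of periods consist exactly of the powers of $2$. Otherwise, take the last $n$ with $t,t'\in T_n$. It suffices to show that $P_n(t)\subseteq P_n(t')$. If the two types differ, this follows from the descriptions above. If both are of type I, it holds because $\lambda_n$ increases with $t$. If both are of type III, it follows from Lemma \ref{lem:persist}.
\end{proof}

\section{Scaling of the bifurcation parameters}
In this section $f_t$ is the family \eqref{eq:family}, and $\theta=1-1/\beta$.

\begin{proof}[Proof of Theorem \ref{thm:scaling}(1)]
Let $n$ be even and large. On $U_{n+1}$, Proposition \ref{pro:estimates}(2) gives
\[
0<\log\frac{1-F_n(1)}{1-z_n}\le\log\frac{\ell_n}{1-z_n}=\eps_n .
\]
By Proposition \ref{pro:monotone}, the length of $U_{n+1}$ tends to $0$. Since $\overline{T_{n+2}}\subseteq T_n$, the intersection of all the $T_n$ is a single point $t_*$.

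We now use the three types of Section \ref{sec:periods}. At $t_*$ the periods are exactly the powers of $2$. Each $t>t_*$ is of type III at some level. It then has a period that is not a power of $2$, and so its entropy is positive. Each $t\in(1,t_*)$ lies in $(t_n,t_{n+1}]$ for some even $n$. It is of type I at that level, so it has finitely many periods.

The turning point is periodic for $f_t$ if and only if $1$ is periodic for $G_t$, and the periods agree. Let $n$ be even. If $t_n<t<t_{n+1}$, then $F_n$ maps $(z_n,1]$ into $(z_n,1)$, so $1$ is not periodic. At $t_{n+1}$ we have $F_n(1)=z_n<1$, so $1$ has period $2^{n+1}$. At $t_*$ we have $F_n(1)<1$ for all $n$, and all periods are powers of $2$, so $1$ is not periodic.
\end{proof}

The next lemma measures how fast positive transversality decays along the cascade. Write $v_k(t)=V_{2k}(1)$.

\begin{lemma}\label{lem:decay}
There is a constant $v_*>0$ such that
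\[
\sup_{t\in T_{2k}}\big|\theta^{-k}v_k(t)-v_*\big|\to0\qquad(k\to\infty).
\]
\end{lemma}

\begin{proof}
Let $n=2k$ be large and $t\in T_{n+2}$. By parts (1) and (3) of Proposition \ref{pro:estimates}, the oscillation of $V_n$ on $[p_n,1]$ is at most $C2^n\gamma_{n-2}^{\beta-1}=\eps_n$. Also $|R_n'(1)|=\beta(1+\eps_n)$ and $V_n(1)\le1$. So \eqref{eq:V} gives
\[
V_{n+1}(1)=\theta V_n(1)+\eps_n .
\]
Since $V_n$ is increasing, \eqref{eq:V} also gives the relative bound
\[
V_{n+1}(1)\ge V_n(1)\Big(1-\frac1{|R_n'(1)|}\Big)=\theta V_n(1)(1+\eps_n).
\]
At the next level, $0\le V_{n+1}(F_{n+1}(1))\le V_{n+1}(1)$, and $1/|R_{n+1}'(1)|=\eps_n$ by \eqref{eq:steep}. Hence $V_{n+2}(1)=V_{n+1}(1)(1+\eps_n)$. Altogether, on $T_{2k+2}$,
\begin{equation}\label{eq:rec}
v_{k+1}=\theta v_k+\eps_{2k},\qquad v_{k+1}\ge\theta v_k(1+\eps_{2k}).
\end{equation}

By the first relation there are numbers $\delta_j\to0$ such that
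\[
|\theta^{-k}v_k-\theta^{-j}v_j|\le\delta_j\quad\text{on }T_{2k},\qquad k\ge j .
\]
In particular, $\theta^{-k}v_k(t_*)$ has a limit $v_*$. Each $v_j(t_*)$ is positive by \eqref{eq:size}, so the second relation in \eqref{eq:rec} shows that $v_*>0$. The convergence is uniform, because $v_j$ is continuous on $T_{2j}$ and the intervals $T_{2k}$ shrink to $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}(2)]
We first work at $t=t_*$. For even $n$, Proposition \ref{pro:estimates} gives $\Lambda_{n+2}=\beta^2\Lambda_n^2(1+\eps_n)$ and $\Lambda_n=\gamma_n^{1-\beta}(1+\eps_n)$. Thus
\[
x_k=\log\big(\beta^{-2/(\beta-1)}\gamma_{2k}(t_*)\big)
\]
satisfies $x_{k+1}=2x_k+\eps_{2k}$ and tends to $-\infty$. It follows that $x_k+2^k\Theta\to0$ for some $\Theta>0$, that is,
\begin{equation}\label{eq:gamma}
\gamma_{2k}(t_*)\sim\beta^{2/(\beta-1)}\exp(-2^k\Theta).
\end{equation}
The $n$-th renormalization interval of $f_{t_*}$ is $\phi^{-1}([p_n,1])=[-\ell_n,\ell_n^{1/\beta}]$. For even $n$ its length is asymptotic to $\gamma_n$, by Lemma \ref{lem:steep} and Proposition \ref{pro:estimates}(2). So $\Theta$ is the constant in \eqref{eq:Theta}.

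Now let $n=2k$ be large, and let $t$ run over $(t_n,t_*]\subseteq T_n$. From $\partial_t\psi_n=V_n\psi_n'$ we get
\[
\dot\gamma_n=v_k\Lambda_n>0,\qquad \dot\Lambda_n=V_n'(1)\Lambda_n+v_k\psi_n''(1).
\]
Thus $\gamma_n$ increases from $0$ to $\gamma_n(t_*)$, and we may use it as the parameter. Then
\[
\Big|\frac{d\log\Lambda_n}{d\gamma_n}\Big|\le\frac{V_n'(1)}{v_k\Lambda_n}+\frac{|\psi_n''(1)|}{\Lambda_n^2}.
\]
By \eqref{eq:steep} and Proposition \ref{pro:estimates}(1), $\Lambda_n\ge\frac12\gamma_{n-2}^{2-2\beta}$. Proposition \ref{pro:estimates}(3) then gives
\[
V_n'(1)/\Lambda_n\le C2^n\gamma_{n-2}^{\beta-2}\le C2^n/\gamma_{n-2}.
\]
Put $\rho=2-1/\beta>1$, so that $\gamma_n\le\gamma_{n-2}^{\rho}$. With Lemma \ref{lem:decay} we obtain
\[
\Big|\frac{d\log\Lambda_n}{d\gamma_n}\Big|\le\frac{C2^n\theta^{-k}}{\gamma_{n-2}}\le C2^n\theta^{-k}\gamma_n^{-1/\rho}.
\]
Hence the oscillation of $\log\Lambda_n$ on $(t_n,t_*]$ is at most $C2^n\theta^{-k}\gamma_n(t_*)^{1-1/\rho}$, which tends to $0$.

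It follows that $\dot\gamma_n\sim v_*\theta^k\Lambda_n(t_*)$ uniformly on $(t_n,t_*]$. Therefore
\[
t_*-t_{2k}\sim\frac{\gamma_{2k}(t_*)}{v_*\theta^k\Lambda_{2k}(t_*)}\sim\frac{\gamma_{2k}(t_*)^\beta}{v_*\theta^k}.
\]
By Lemma \ref{lem:windows}, $t_{2k}=t_{2k-1}$. Substituting \eqref{eq:gamma} proves (2) with $K=\beta^{2\beta/(\beta-1)}/v_*$. The last assertions of the theorem follow directly from (2).
\end{proof}

\appendix
\section{The proof of Proposition \ref{pro:estimates}}
Throughout, $n$ is even and $\rho=2-1/\beta$.

\begin{proof}[Proof of (1)]
We prove the claims with $n+2$ in place of $n$. Let $t\in T_{n+2}$. As $t\in T_{n+1}$, Lemma \ref{lem:steep} gives
\begin{equation}\label{eq:odd}
\gamma_{n+1}=1-F_{n+1}(1)\le\ell_{n+1}<1-z_n<\gamma_n^\beta .
\end{equation}
By \eqref{eq:steep}, $1-z_{n+1}\le\gamma_{n+1}\gamma_n^{\beta-1}$. Hence
\[
\gamma_{n+2}^\beta\le\ell_{n+2}<1-z_{n+1}<\gamma_n^{2\beta-1},
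\]
and in particular $\gamma_{n+2}\le\gamma_n^\rho$. On $T_2$ we have $\gamma_2^\beta\le\ell_2\le1/4$ by \eqref{eq:size}. So $\gamma_{2k}^\beta\le4^{-\rho^{k-1}}$ on $T_{2k}$ for $k\ge1$. Thus every positive power of $\gamma_n$ is an $\eps_n$.

Let $J=[F_{n+1}(1),1]\subseteq(z_n,1]$. Then $\psi_{n+1}(J)=[-\gamma_{n+1},\gamma_{n+2}]$. For large $n$ we have $\gamma_{n+2}\le\gamma_n/2$, and \eqref{eq:koebe} gives
\begin{equation}\label{eq:nonlin}
\Big|\frac{\psi_{n+1}''}{\psi_{n+1}'}\Big|\le\frac{4|\psi_{n+1}'|}{\gamma_n}\qquad\text{on }J .
\end{equation}
Integrating and using \eqref{eq:odd}, we see that the oscillation of $\log|\psi_{n+1}'|$ on $J$ is at most
\[
\frac{4(\gamma_{n+1}+\gamma_{n+2})}{\gamma_n}\le4\big(\gamma_n^{\beta-1}+\gamma_n^{\rho-1}\big)=\eps_n .
\]
On $[p_{n+2},1]$ we have $\psi_{n+2}=\psi_{n+1}\circ R_{n+1}$ and $R_{n+1}'=\psi_{n+1}'$. This interval and its image under $R_{n+1}$ both lie in $J$. Hence
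\begin{equation}\label{eq:linear}
\psi_{n+2}'=\Lambda_{n+1}^2(1+\eps_n)\qquad\text{uniformly on }[p_{n+2},1].
\end{equation}
In particular, $\Lambda_{n+2}=\Lambda_{n+1}^2(1+\eps_n)$. Since $1/\Lambda_{n+1}=\eps_n$ by \eqref{eq:steep}, we have $\Lambda_{n+2}\ge\Lambda_{n+1}$ for large $n$. The chain rule and \eqref{eq:nonlin} now give
\[
\frac{|\psi_{n+2}''(1)|}{\Lambda_{n+2}}\le\frac{4(\Lambda_{n+2}+\Lambda_{n+1})}{\gamma_n}\le\frac{8\Lambda_{n+2}}{\gamma_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2)]
Let $t\in U_{n+1}\subseteq T_n$. By \eqref{eq:linear} and \eqref{eq:steep}, we have $\psi_n'=\Lambda_n(1+\eps_n)$ on $[p_n,1]$, and $1/\Lambda_n=\eps_n$. The values of $\psi_n$ at $p_n$, $z_n$ and $1$ are $-\ell_n$, $0$ and $\gamma_n$. Hence
\[
z_n-p_n=\frac{\ell_n}{\Lambda_n}(1+\eps_n),\qquad 1-z_n=\frac{\gamma_n}{\Lambda_n}(1+\eps_n).
\]
The first relation gives $\ell_n=(1-z_n)(1+\eps_n)$. Since $1-z_n<\gamma_n^\beta\le\ell_n$, the second then gives $\Lambda_n\gamma_n^{\beta-1}=1+\eps_n$. The other two claims follow from
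\[
|R_n'(1)|=\beta\gamma_n^{\beta-1}\Lambda_n,\qquad\Lambda_{n+1}=\psi_n'(F_n(1))\,|R_n'(1)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (3)]
Put $M_j=\max_{[p_j,1]}V_j'$, and recall from \eqref{eq:size} that $0\le V_j\le1$. Let $n$ be large and $t\in T_{n+2}$.

On $[p_{n+1},1]$ we have $R_n\le p_{n+1}$, so (S3) gives $|R_n''|/(R_n')^2\le2/\ell_{n+1}$. By concavity and part (2),
\[
\gamma_n^\beta=1-R_n(1)\le(1+|R_n'(1)|)\,\ell_{n+1}\le(\beta+2)\,\ell_{n+1}.
\]
Hence \eqref{eq:dV} gives $M_{n+1}\le2M_n+C\gamma_n^{-\beta}$.

On $[p_{n+2},1]$ we have $R_{n+1}=1+\psi_{n+1}$ with $\psi_{n+1}\le0$. So \eqref{eq:koebe} and \eqref{eq:dV} give $M_{n+2}\le2M_{n+1}+2/\gamma_n$. Therefore, for all even $n$ from some $n_0$ on,
\[
M_{n+2}\le4M_n+C\gamma_n^{-\beta}\qquad\text{on }T_{n+2}.
\]
The function $M_{n_0}$ is continuous on $T_{n_0}$, hence bounded on $T_{n_0+2}$. Since $\gamma_j$ decreases along even $j$, iterating the last inequality gives $M_n\le C2^n\gamma_{n-2}^{-\beta}$ on $T_n$.
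\end{proof}

\end{document}
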